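\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Leb}{Leb}

\title{Contracting with Changing Types:\\ Fast Mixing and Permanent Distortions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal trades repeatedly with an agent whose private valuation follows a Markov process. She has full commitment, payoffs are quasilinear, and the parties share a discount factor. A central prediction in this setting is that distortions vanish as the initial type loses its predictive power. We show that the prediction is false in general. For every discount factor, we construct a continuously differentiable transition density on $[0,1]$, uniformly as close as desired to that of independent draws, and a class of initial conditions under which the optimal allocation converges to the first best with probability zero. The long-run loss of surplus stays above a fixed positive level, however small the initial distortion. We solve the full program, including all global incentive constraints. Small distortions tend to grow along the realized path of types, while ironing keeps large ones bounded.
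\end{abstract}

\section{Introduction}\label{sec:intro}

Sellers, employers, and regulators write long-term contracts with parties whose circumstances change over time. A customer knows his current demand when he signs, and this tells him something about his demand in later years. To limit the rent he earns from this knowledge, the seller distorts future trade as well as current trade. If early demand says almost nothing about demand in the distant future, there seems to be little reason to distort distant trade. One therefore expects the relationship to become efficient as it ages.

This paper asks whether that expectation is correct. It has been confirmed for several classes of processes in which only local incentive constraints bind. Without that restriction, \citet{gpt2018} establish convergence to efficiency when the players are sufficiently patient. These results leave open whether distortions vanish, at a given discount factor, for every ergodic type process with full support.

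We show that they need not. We use the textbook model with a linear valuation, a quadratic cost, and types in $[0,1]$. For every discount factor and every $\varepsilon>0$, there is a transition density lying between $1-\varepsilon$ and $1+\varepsilon$ under which a profit-maximizing contract almost surely fails to approach efficiency (Proposition~\ref{prop:main}). The optimal allocation is unique, so the failure does not depend on a selection. The result holds whenever the first-period distortion is small and regular, and the lower bound on long-run inefficiency does not depend on how small it is. An arbitrarily slight initial informational advantage therefore causes a permanent loss of fixed size.

The reason is that mixing and distortions depend on different statistics. Distortions are transmitted by the \emph{impulse response} of each type to its predecessor. Mixing forces the mean of the product of these responses to zero. When responses can have either sign, the product can still grow exponentially in absolute value along almost every path (Lemma~\ref{lem:growth}).

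Growth alone does not give a counterexample, because it makes the solution of the first-order approach infeasible. We must find the true optimum and show that binding constraints do not eliminate its distortions. We design the process so that all amplification occurs in a narrow interval of types on which the transition density is affine in the current type. There the relevant constraint is ordinary monotonicity. Ironing on this interval bounds the distortion after every history (Lemma~\ref{lem:iron}), and the bound makes all other incentive constraints hold (Proposition~\ref{prop:opt}). Ironing rarely brings the distortion close to zero (Lemma~\ref{lem:rare}), and when it does, the distortion grows back.

\paragraph{Related literature.} The link between distortions and the informativeness of the initial type goes back to \citet{baron1984}. Distortions vanish with autoregressive types \citep{besanko1985} and with two Markov types \citep{battaglini2005}. \citet{pst2014} give the general envelope formula in terms of impulse responses and characterize implementability by integral monotonicity. We use versions of both and derive them for our setting. \citet{bl2019} show that the first-order approach generically fails when interaction is frequent. \citet{bv2019} survey the field.

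The closest paper is \citet{gpt2018}, which studies the full program by variational arguments. Since we choose the process after the discount factor, our result does not concern the patient limit for a fixed process. It shows that, with a continuum of types, no given degree of patience and no given bound on the transition density are enough for convergence. Distortions are also known to grow when the agent is risk averse and types are persistent \citep{gp2015}, and to recur forever when the parties discount at different rates \citep{klm2023}. Neither force is present here.

Our proofs use ironing \citep{mussa1978,myerson1981} and treat a multiplier as a state variable, as in \citet{marcet2019}. The last step turns a positive logarithmic growth rate near zero into a bound on a small negative moment. This device is familiar from the study of stochastic persistence; see, for example, \citet{benaim2019}.

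Section~\ref{sec:model} describes the environment. Section~\ref{sec:analysis} simplifies the principal's problem and states the main result. Section~\ref{sec:example} constructs the process, solves for the optimal contract, and studies its dynamics. Section~\ref{sec:conclude} discusses the scope of the result. Proofs are in the appendix.

\section{Model Setting}\label{sec:model}

\paragraph{Overview.} A principal (she) supplies a good to an agent (he) at dates $t=1,2,\dots$. If she provides quantity $q\in[0,3]$ for payment $p$, her flow profit is $p-q^2/2$. An agent of type $\theta\in[0,1]$ receives $(1+\theta)q-p$. Both discount by $\delta\in(0,1)$. The first-best quantity is $1+\theta$.

The initial type $\theta_1$ has distribution $F_1$ and positive density $f_1$. Later types follow a time-homogeneous Markov process with transition distribution $F(s|\theta)$ and density $f(s|\theta)$. The density is positive and continuously differentiable on $[0,1]^2$.

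\paragraph{Timeline.} The agent privately learns $\theta_1$. The principal commits to a contract, which he accepts or rejects for a payoff of zero. At each date he privately observes his type and sends a report.

\paragraph{Contracts.} A contract is a uniformly bounded sequence of Borel functions $q_t(h,r)\in[0,3]$ and $p_t(h,r)\in\R$, where $h$ lists the past reports and $r$ is the current one. Let $U_t(h,\theta)$ be the continuation payoff of type $\theta$ who reports truthfully from date $t$ on. We require truth-telling to be optimal after every history. By the one-shot deviation principle, a contract is \emph{feasible} if, for all $t,h,\theta,r$,
\begin{align}
 U_t(h,\theta)-U_t(h,r)&\ge(\theta-r)q_t(h,r)
 +\delta\!\int_0^1\! U_{t+1}(h,r,s)\,[f(s|\theta)-f(s|r)]\,ds,\tag{IC}\label{eq:IC}\\
 U_1(\theta)&\ge0.\tag{IR}\label{eq:IR}
\end{align}

\paragraph{Principal's problem.} The principal chooses a feasible contract to maximize expected discounted profit plus $1-\lambda$ times the agent's expected payoff, where $\lambda\in(0,1]$. The case $\lambda=1$ is profit maximization. Smaller values describe a regulator who places some weight on the agent. Define
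\[
 x_t(h,\theta):=q_t(h,\theta)-(1+\theta),\qquad
 \kappa(\theta):=\lambda\,\frac{1-F_1(\theta)}{f_1(\theta)}.
\]
We call $x_t$ the \emph{distortion}. It lowers flow surplus by $x_t^2/2$. When arguments are omitted, functions are evaluated along the truthful path.

\paragraph{Notation.} Let
\[
 A(\theta,s):=-\partial_\theta F(s|\theta),\qquad I(\theta,s):=\frac{A(\theta,s)}{f(s|\theta)}.
\]
The function $I$ is the one-period impulse response. Write $A^\theta:=A(\theta,\cdot)$ and $f^\theta:=f(\cdot|\theta)$. The inner product and norm of $L^2[0,1]$ are $\ip{\cdot}{\cdot}$ and $\|\cdot\|$. Finally, $S(\theta)$ is the expected discounted first-best surplus starting from type $\theta$ (Appendix~\ref{app:FB}).

\section{Analysis}\label{sec:analysis}

\subsection{A simplified program}
It is convenient to describe a contract by the gap between the agent's marginal rent and marginal first-best surplus,
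\[
 z_t(h,\theta):=\partial_\theta U_t(h,\theta)-S'(\theta).
\]

\begin{lemma}[Necessary conditions]\label{lem:nec}
In every feasible contract, the functions $z_t(h,\cdot)$ exist almost everywhere and are uniformly bounded. Moreover:
\begin{enumerate}[label=(\alph*)]
 \item For every $t$ and $h$, and almost every $\theta$,
 \begin{equation}
  z_t(h,\theta)=x_t(h,\theta)+\delta\ip{A^\theta}{z_{t+1}(h,\theta,\cdot)}.\label{eq:env}
 \end{equation}
 \item If $A^\theta$ is the same for all $\theta$ in an interval $Z$, then $\theta+z_t(h,\theta)$ is non-decreasing on $Z$.
 \item The principal's objective is a contract-independent constant minus
 \begin{equation}
  \lambda U_1(0)+\E[\kappa(\theta_1)z_1]+\frac12\sum_{t\ge1}\delta^{t-1}\E[x_t^2].\label{eq:loss}
 \end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:nec}.
\end{proof}

The first-order approach minimizes \eqref{eq:loss} subject only to \eqref{eq:env} and $U_1(0)\ge0$. It prescribes $x_1=-\kappa(\theta_1)$ and $x_{t+1}=x_tI(\theta_t,\theta_{t+1})$. We will also impose the monotonicity condition in part~(b).

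\subsection{Main result}

\begin{proposition}[Permanent distortions]\label{prop:main}
Fix $\delta\in(0,1)$ and $\varepsilon>0$. There exist a continuously differentiable transition density $f$ with $|f-1|\le\varepsilon$ and constants $\bar x,\alpha,K>0$ with the following property. Suppose that $\lambda$ and $F_1$ satisfy
\begin{equation}
 \kappa\le\bar x\quad\text{and}\quad
 \kappa(\theta)-\kappa(r)\le\bar x\,(\theta-r)\ \text{ for all }\theta>r.\tag{S}\label{eq:S}
\end{equation}
Then an optimal contract exists, all optimal contracts induce the same quantities almost surely, and
\begin{equation}
 \limsup_{t\to\infty}\Pr\bigl(|x_t|\le\eta\bigr)\le K\eta^{\alpha}
 \qquad\text{for every }\eta>0.\label{eq:main}
\end{equation}
In particular, $\Pr(x_t\to0)=0$, and $\liminf_t\E[x_t^2]$ is bounded below by a positive constant that does not depend on $\lambda$ or $F_1$.
\end{proposition}
\begin{proof}
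See Appendix~\ref{app:main}.
\end{proof}

\begin{observation}[Two leading cases]
(1) A profit-maximizing principal satisfies \eqref{eq:S} whenever $F_1$ has a non-decreasing hazard rate and $f_1(0)\ge1/\bar x$. An example is $f_1(\theta)\propto e^{-k\theta}$ with $k\ge1/\bar x$. (2) The invariant density of the process is positive and continuously differentiable, so its inverse hazard rate is Lipschitz. Hence \eqref{eq:S} also holds when types are stationary from the start and $\lambda$ is sufficiently small.
\end{observation}

The bound on $f$ makes the process mix very quickly. For any two initial types, the laws of $\theta_t$ are within $\varepsilon^{t-1}$ in total variation. If $f$ were exactly one, trade would be efficient from date~2 onward.

\section{An Example: Amplification and Ironing}\label{sec:example}

We now construct the process. Given $\delta$ and $\varepsilon$, set
\[
 L:=\frac{2}{1-\delta},\qquad a:=\min\Bigl\{\frac{\varepsilon}{4},\frac1{8L}\Bigr\}.
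\]
Let $G\ge1/a$ be a large constant, depending only on $a$, that is fixed in Appendix~\ref{app:growth}. Set $\gamma:=(1000\,LG^3)^{-2}$. Let $n$ be the smallest positive multiple of $6\pi/\gamma$ with $12G/n\le\gamma^3$, and define
\[
 \bar x:=\frac{12G}{n},\qquad N:=2Gn,\qquad Z:=[0,\gamma],\qquad Z_0:=[\gamma/3,\,2\gamma/3].
\]
These choices imply
\begin{equation}
 a\le\tfrac1{16},\qquad \gamma G^2\le\min\{1/L,\,1/400\},\qquad LG\bar x\le\gamma/8.\label{eq:small}
\end{equation}

Let $\chi(v):=\sin(\pi v/2)$ for $|v|\le1$ and $\chi(v):=\operatorname{sign}(v)$ otherwise. Define two functions of the current type,
\[
 g(\theta):=\int_0^\theta\chi\bigl(\gamma^{-1}\cos(v/\gamma)\bigr)\,dv,\qquad
 b(\theta):=N^{-1}\sin^3\bigl(N(\theta-\tfrac12)^+\bigr),
\]
and two functions of the next type,
\[
 H(s):=(1-e^{-as/\gamma})(1-e^{-a(1-s)/\gamma}),\qquad B(s):=H(s)\beta(s),
\]
where $\beta(s):=G\sin^3(ns)$ on $Z_0$ and $\beta(s):=0$ elsewhere. The transition distribution is
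\begin{equation}
 F(s|\theta):=s-g(\theta)H(s)-b(\theta)B(s).\label{eq:F}
\end{equation}
Thus $f(s|\theta)=1-g(\theta)H'(s)-b(\theta)B'(s)$ and $A(\theta,s)=g'(\theta)H(s)+b'(\theta)B(s)$.

The two terms play different roles. The function $g$ is a triangular wave of small amplitude with rounded corners, and $H$ is close to one away from the endpoints. The first term therefore produces impulse responses close to $\pm1$ in most periods. It carries a distortion forward with little change in size. The second term acts only when the next type falls in $Z_0$. It can multiply the distortion by a large factor, whose sign alternates rapidly across $Z_0$.

\begin{lemma}[Bounds on the process]\label{lem:bounds}
Equation \eqref{eq:F} defines a continuously differentiable transition density with the following properties.
\begin{enumerate}[label=(\alph*)]
 \item $|f-1|\le4a\le\min\{\varepsilon,1/4\}$. For $\theta\in Z$, we have $g'(\theta)=1$, $A^\theta=H$, and $|\partial_\theta f|\le a/\gamma$.
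 \item $H\le f$ and $|I|\le G$ everywhere. For $s\notin Z_0$, we have $|I|\le1$ and $|\partial_sI|\le1/\gamma$. For $s\in Z\setminus Z_0$, we have $|I|\le2a$.
 \item $\sigma^2:=\sup_\theta\int_0^1 I(\theta,s)^2f(s|\theta)\,ds\le1+1/L$.
 \item $\bigl|\int_JA(\theta,s)\,ds\bigr|\le a(\Leb J+\bar x/2)$ for every $\theta$ and every interval $J\subseteq Z$.
 \item $\omega:=\bar x\bigl(\sup_\theta\|\partial_\theta A^\theta\|+\sup_\theta\|\partial_\theta f^\theta\|\bigr)\le1/(24L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:bounds}.
\end{proof}

\subsection{The optimal contract}
Let $\M$ be the set of $z\in L^2[0,1]$ such that $s+z(s)$ agrees almost everywhere on $(0,\gamma)$ with a non-decreasing function. This set is closed and convex, and it contains zero. By Lemmas~\ref{lem:nec}(b) and~\ref{lem:bounds}(a), every feasible contract has $z_t(h,\cdot)\in\M$.

We use the current distortion and type, $(x,\theta)$, as the state. We look for a function $\zeta(x,\theta)$ giving the value of $z_t$ in that state. Write $\xi(\cdot,s)$ for the inverse of $\zeta(\cdot,s)$, and $\xi[z]$ for the function $s\mapsto\xi(z(s),s)$.

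\begin{lemma}[Recursive solution]\label{lem:fix}
There is a continuous $\zeta:\R\times[0,1]\to\R$, with $\zeta(0,\theta)=0$ and with difference quotients in $x$ between $1$ and $L$, such that the following holds. For every $(x,\theta)$, a unique $z^{x,\theta}\in\M$ satisfies
\begin{equation}
 \ip{f^\theta\,\xi[z^{x,\theta}]-xA^\theta}{\,w-z^{x,\theta}}\ge0
 \qquad\text{for all }w\in\M,\tag{FOC}\label{eq:VI}
\end{equation}
and
\begin{equation}
 \zeta(x,\theta)=x+\delta\ip{A^\theta}{z^{x,\theta}}.\label{eq:fix}
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:fix}.
\end{proof}

Fix such a $\zeta$. The function $y^{x,\theta}:=\xi[z^{x,\theta}]$ will be next period's schedule of distortions. It is an ironed version of the first-order schedule $xI(\theta,\cdot)$.

\begin{lemma}[Ironing bounds the distortion]\label{lem:iron}
Let $|x|\le\bar x$. Then $z^{x,\theta}$ has a continuous version, and there are at most countably many disjoint open intervals in $Z$, called \emph{pools}, such that:
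\begin{enumerate}[label=\arabic*.]
 \item $s+z^{x,\theta}(s)$ is constant on each pool, and $y^{x,\theta}(s)=xI(\theta,s)$ outside the pools.
 \item $|y^{x,\theta}(s)|\le\bar x$ for every $s\in[0,1]$.
 \item There are no pools if $|x|\le x_0$, where $x_0>0$ does not depend on $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:iron}.
\end{proof}

Part~2 relies on the rapid oscillation of $B$. When the current distortion is near its bound, the first-order schedule can swing too steeply on $Z_0$ to respect monotonicity. Pooling averages out these swings. When the current distortion is very small, no pooling is needed and the amplification takes full effect.

\begin{proposition}[Optimal contract]\label{prop:opt}
Under \eqref{eq:S}, there is an optimal contract with
\begin{equation}
 x_1=-\kappa(\theta_1),\qquad x_{t+1}=y^{x_t,\theta_t}(\theta_{t+1}).\label{eq:law}
\end{equation}
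Every optimal contract has these distortions almost surely.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:opt}.
\end{proof}

\subsection{Long-run distortions}
We measure the distortion by $W_t:=|g'(\theta_t)x_t|$, which is at most $|x_t|$. For $g'(\theta)\ne0$, define
\begin{equation}
 R(\theta,s):=\Bigl|\frac{g'(s)I(\theta,s)}{g'(\theta)}\Bigr|
 =\frac{|g'(s)|H(s)}{f(s|\theta)}\,\Bigl|1+\frac{b'(\theta)}{g'(\theta)}\beta(s)\Bigr|.\label{eq:R}
\end{equation}
Whenever $\theta_{t+1}$ is not pooled, $W_{t+1}=W_tR(\theta_t,\theta_{t+1})$. From here on, $K$ denotes a finite constant that depends only on $\delta$ and the process. Its value may change from line to line.

\begin{lemma}[Small distortions grow]\label{lem:growth}
For a suitable choice of $G$, there exist $\alpha\in(0,1/8]$ and $\rho<1$ such that, for every $\theta$ with $g'(\theta)\ne0$:
\begin{enumerate}[label=(\alph*)]
 \item $\Leb\{s:R(\theta,s)\le\eta\}\le K\sqrt\eta$ for all $\eta>0$.
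 \item $\E\bigl[\bigl(R(\theta_t,\theta_{t+1})R(\theta_{t+1},\theta_{t+2})\bigr)^{-\alpha}\,\big|\,\theta_t=\theta\bigr]\le\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:growth}.
\end{proof}

A zero distortion is absorbing, since $y^{0,\theta}=0$. We must therefore check that pooling does not send the distortion to zero, or very near it, too often.

\begin{lemma}[Large reductions are rare]\label{lem:rare}
Under \eqref{eq:law}, after every history with $W_t>0$,
\[
 \Pr\bigl(W_{t+1}\le\eta W_t\mid\theta_1,\dots,\theta_t\bigr)\le K\eta^{1/4}
 \qquad\text{for all }\eta>0.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:rare}.
\end{proof}

Together, the two lemmas bound a negative moment of $W_t$ in the long run, which yields Proposition~\ref{prop:main}.

\begin{remark}[The average distortion still vanishes]
Let $P\varphi(\theta):=\ip{f^\theta}{\varphi}$. If $\varphi$ is continuously differentiable and affine on $Z$, then so is $P\varphi$. Taking $w=z^{x,\theta}\pm\varphi'$ in \eqref{eq:VI} gives $\E[x_{t+1}\varphi'(\theta_{t+1})]=\E[x_t(P\varphi)'(\theta_t)]$. Iterating from $\varphi(s)=s$, we obtain
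\[
 \E[x_t]=-\lambda\bigl(\E[\theta_t]-\E[\theta_t\mid\theta_1=0]\bigr),
 \qquad\text{so}\qquad |\E[x_t]|\le\varepsilon^{t-1}.
\]
Average quantity thus approaches its efficient level very quickly. The permanent loss comes from overproduction after some histories and underproduction after others.
\end{remark}

\section{Concluding Remarks}\label{sec:conclude}
This paper shows that optimal long-term contracts can remain inefficient forever, even when types have full support and are nearly independent over time. The result needs no risk aversion, liquidity constraint, limit on commitment, or difference in patience.

\paragraph{Two restrictions.} First, our process is not ordered by first-order stochastic dominance, and the argument needs this. Under that ordering, impulse responses are non-negative, so their product tends to zero in probability whenever its mean does. We do not determine whether the solution of the full program converges for every stochastically ordered process on a continuum.

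Second, we solve the problem only under condition \eqref{eq:S}. With a larger first-period distortion, other global constraints may bind. The constants are also extreme, and the resulting distortions are numerically small. The example refutes the general prediction, but it does not measure the loss in applications.

\paragraph{Takeaways.} The speed at which a process forgets its initial state does not determine whether distortions vanish. One must also know how impulse responses compound along individual paths. For the same reason, evidence that trade becomes efficient on average does not show that any individual relationship becomes efficient.

\newpage
\appendix

\section{The First-Best Benchmark}\label{app:FB}
For every Lipschitz $\varphi$, integration by parts gives
\begin{equation}
 \int_0^1\varphi(s)\,[f(s|\theta)-f(s|r)]\,ds=\int_r^\theta\ip{A^v}{\varphi'}\,dv.\label{eq:ibp}
\end{equation}
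First-best surplus is the bounded solution of $S(\theta)=(1+\theta)^2/2+\delta\ip{f^\theta}{S}$. It is continuously differentiable because $f$ is, and \eqref{eq:ibp} yields
\begin{equation}
 S'(\theta)=1+\theta+\delta\ip{A^\theta}{S'}.\label{eq:Sprime}
\end{equation}
The next lemma will ensure that participation binds at the lowest type. Its proof uses the elementary bounds \eqref{eq:gb}--\eqref{eq:HB} below.

\begin{lemma}\label{lem:FB}
In the Example, $S(\theta)-S(0)\ge\theta/6$ for all $\theta$.
\end{lemma}
\begin{proof}
Let $c_1:=\ip{H}{S'}$ and $c_2:=\ip{B}{S'}$, so that $S'(\theta)=1+\theta+\delta c_1g'(\theta)+\delta c_2b'(\theta)$. Since $B$ is supported on $Z_0$, where $b'=0$,
\[
 |c_2|\le aG\gamma(2+|c_1|)\le(2+|c_1|)/100.
\]
Substituting for $S'$ in $c_1$ and integrating by parts gives
\[
 \Bigl|c_1-\int_0^1(1+s)H(s)\,ds\Bigr|\le4\gamma|c_1|+2|c_2|/N\le(2+|c_1|)/50.
\]
The integral lies in $[1/2,3/2]$, because $H\le1$ and $\int H\ge1-2\gamma/a$. Hence $0\le c_1\le2$ and $|c_2|\le1/12$.

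We have $g\ge0$ on $[0,\pi\gamma]$. For $\theta\ge\pi\gamma$, we have $g(\theta)\ge-\min\{\theta-\pi\gamma,\,\pi\gamma/2\}\ge-\theta/3$. Also $|b(\theta)|\le2\theta$. Therefore
\[
 S(\theta)-S(0)=\theta+\theta^2/2+\delta c_1g(\theta)+\delta c_2b(\theta)\ge\theta\bigl(1-\tfrac23-\tfrac16\bigr).\qedhere
\]
\end{proof}

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:nec}}\label{app:nec}
\begin{proof}
Quantities, continuation payoffs, and $\partial_\theta f$ are bounded. Applying \eqref{eq:IC} in both directions therefore shows that $U_t(h,\cdot)$ is Lipschitz, with a constant independent of $t$ and $h$. Let $r$ be an interior point of differentiability. The two sides of \eqref{eq:IC} agree at $\theta=r$, so their derivatives agree there. By \eqref{eq:ibp},
\[
 \partial_\theta U_t(h,r)=q_t(h,r)+\delta\ip{A^r}{\partial_\theta U_{t+1}(h,r,\cdot)}.
\]
Subtracting \eqref{eq:Sprime} proves (a).

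For (b), the right side of \eqref{eq:IC} is affine in $\theta\in Z$. Thus $U_t(h,\cdot)$ has a supporting line on $Z$ at every $r\in Z$, and so is convex there. By \eqref{eq:Sprime}, $S'(\theta)-\theta$ is constant on $Z$. The claim follows.

For (c), the objective is expected total surplus minus $\lambda\E[U_1]$. Expected surplus is $\E[S(\theta_1)]-\frac12\sum_t\delta^{t-1}\E[x_t^2]$. Integration by parts gives $\lambda\E[U_1]=\lambda U_1(0)+\E[\kappa(\theta_1)(S'(\theta_1)+z_1)]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bounds}}\label{app:bounds}
\begin{proof}
The interval $Z_0$ consists of whole periods of $\sin(ns)$, and $\sin(ns)$ vanishes at its endpoints. Hence $g$, $b$, $H$, and $B$ are twice continuously differentiable. The function $g$ has period $2\pi\gamma$ and vanishes at multiples of $\pi\gamma$. Direct differentiation gives
\begin{equation}
 |g|\le\tfrac{\pi}{2}\gamma,\quad |g'|\le1,\quad |g''|\le2/\gamma^2,\qquad
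 |b|\le1/N,\quad |b'|\le2,\quad |b''|\le9N.\label{eq:gb}
\end{equation}
Since $H'(s)=(a/\gamma)(e^{-as/\gamma}-e^{-a(1-s)/\gamma})$, we also have
\begin{equation}
\begin{gathered}
 |H'|\le(a/\gamma)(1-H),\qquad \textstyle\int_0^1|H'|\le2,\qquad |H''|\le2(a/\gamma)^2,\\
 H\le a\text{ on }Z,\qquad |B|\le aG,\qquad |B'|\le4aGn.
\end{gathered}\label{eq:HB}
\end{equation}

\emph{(a)} We have $|gH'|\le2a(1-H)$ and $|bB'|\le2a$, so $|f-1|\le4a$. The functions $H$ and $B$ vanish at $0$ and $1$, so $f^\theta$ integrates to one. On $Z$, $\cos(\theta/\gamma)\ge\cos1>\gamma$, which gives $g'=1$, and $b=0$ there.

\emph{(b)} Off $Z_0$, we have $f\ge1-2a(1-H)\ge H$ and $I=g'(\theta)H/f$. Thus $|I|\le H/f\le1$, and $H/f\le2a$ if $s\in Z$. Moreover,
\[
 |\partial_sI|\le|H'|/f+|gH''|/f^2\le1/\gamma.
\]
On $Z_0$, we have $H\le a\le f$ and $|I|\le\frac43a(1+2G)\le G$.

\emph{(c)} By (b), $\sigma^2\le1+\gamma G^2$. Now use \eqref{eq:small}.

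\emph{(d)} The function $\sin^3(ns)$ has an antiderivative bounded by $1/n$. Integration by parts gives $|\int_JB|\le3aG/n$. Hence $|\int_JA^\theta|\le a\Leb J+6aG/n$, and $6G/n=\bar x/2$.

\emph{(e)} Since $B$ is supported on a set of length less than $\gamma$,
\[
 \|\partial_\theta A^\theta\|\le2/\gamma^2+9aGN\sqrt\gamma,\qquad
 \|\partial_\theta f^\theta\|\le a/\gamma+8aGn\sqrt\gamma.
\]
Using $\bar xN=24G^2$, $\bar xn=12G$, and $\bar x\le\gamma^3$, we obtain $\omega\le3\gamma+312\,aG^3\sqrt\gamma\le1/(24L)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fix}}\label{app:fix}
\begin{proof}
Set $\Lambda:=6L\sup|\partial_\theta A|+8L^2\sup|\partial_\theta f|$. Let $\mathcal C$ be the set of functions $\zeta$ that vanish at $x=0$, have difference quotients in $x$ between $1$ and $L$, and satisfy
\begin{equation}
 |\zeta(x,\theta)-\zeta(x,\tilde\theta)|\le\Lambda|x|\,|\theta-\tilde\theta|.\label{eq:Lam}
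\end{equation}
This set is nonempty and convex. By the Arzel\`a--Ascoli theorem, it is compact under locally uniform convergence.

For $\zeta\in\mathcal C$, the inverse $\xi(\cdot,s)$ vanishes at zero and has slopes in $[1/L,1]$. Condition \eqref{eq:VI} characterizes the minimizer over $\M$ of the continuous, strongly convex functional
\[
 z\mapsto\int_0^1f(s|\theta)\int_0^{z(s)}\xi(v,s)\,dv\,ds-x\ip{A^\theta}{z}.
\]
It therefore has a unique solution $z^{x,\theta}$, and $z^{0,\theta}=0$. Let $T\zeta(x,\theta)$ be the right side of \eqref{eq:fix}. We show that $T$ maps $\mathcal C$ continuously into itself.

\emph{Step 1: varying $x$.} Write $\|w\|_\theta^2:=\ip{f^\theta w}{w}$, so that $|\ip{A^\theta}{w}|\le\sigma\|w\|_\theta$. Let $d:=z^{x,\theta}-z^{\tilde x,\theta}$. Use each solution as $w$ in the other's condition \eqref{eq:VI} and add. This gives
\[
 L^{-1}\|d\|_\theta^2\le(x-\tilde x)\ip{A^\theta}{d}\le\sigma|x-\tilde x|\,\|d\|_\theta.
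\]
Hence $\|d\|_\theta\le L\sigma|x-\tilde x|$, and the slopes of $T\zeta$ in $x$ lie between $1$ and $1+\delta\sigma^2L$. By Lemma~\ref{lem:bounds}(c), the latter is at most $1+\delta+\delta L\le L$. Since $\sigma^2\le3/2$ and $3/4\le f\le5/4$, we also have
\[
 \|A^\theta\|\le2,\qquad \|\xi[z^{x,\theta}]\|\le\|z^{x,\theta}\|\le2L|x|.
\]

\emph{Step 2: varying $\theta$.} The same argument, applied at $(x,\theta)$ and $(x,\tilde\theta)$, gives
\[
 \|z^{x,\theta}-z^{x,\tilde\theta}\|\le2L\Bigl(|x|\,\|A^\theta-A^{\tilde\theta}\|
 +\bigl\|(f^\theta-f^{\tilde\theta})\,\xi[z^{x,\tilde\theta}]\bigr\|\Bigr).
\]
Combining this with Step~1,
\begin{equation}
 |T\zeta(x,\theta)-T\zeta(x,\tilde\theta)|\le6L|x|\,\|A^\theta-A^{\tilde\theta}\|
 +4L\bigl\|(f^\theta-f^{\tilde\theta})\,\xi[z^{x,\tilde\theta}]\bigr\|.\label{eq:Lip}
\end{equation}
The right side is at most $\Lambda|x|\,|\theta-\tilde\theta|$. Thus $T\zeta\in\mathcal C$.

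\emph{Step 3: continuity.} Let $\zeta_j\to\zeta$ in $\mathcal C$, with inverses $\xi_j$ and $\xi$. Fix $(x,\theta)$, and let $z_j$ and $z$ be the corresponding solutions. Adding their conditions gives $\|z_j-z\|_\theta\le L\|\xi_j[z]-\xi[z]\|_\theta$. The right side tends to zero by dominated convergence. Hence $T\zeta_j\to T\zeta$ pointwise, and therefore locally uniformly by equicontinuity.

By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. This proves the lemma.
\end{proof}

We record one consequence. By \eqref{eq:Lip} and Lemma~\ref{lem:bounds}(a), the fixed point satisfies
\begin{equation}
 |\zeta(x,\theta)-\zeta(x,\tilde\theta)|\le(L/\gamma)\,|x|\,|\theta-\tilde\theta|
 \qquad\text{for }\theta,\tilde\theta\in Z.\label{eq:LipZ}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:iron}}\label{app:iron}
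\begin{proof}
Drop the superscripts on $z$ and $y$. Define
\[
 u(s):=xI(\theta,s),\qquad m(s):=s+z(s),\qquad \mu(s):=s+\zeta(u(s),s).
\]
The function $\mu$ is continuous, and $y-u$ has the sign of $m-\mu$. The set $\M$ places no restriction on $z$ outside $Z$. Thus \eqref{eq:VI} gives $y=u$ almost everywhere on $[\gamma,1]$, and we choose the version for which equality holds throughout. On $(0,\gamma)$, we choose $m$ non-decreasing.

\emph{Step 1: $\mu(0)<\mu(s)<\mu(\gamma)$ for $0<s<\gamma$.} By Lemma~\ref{lem:bounds}(b), \eqref{eq:LipZ}, and \eqref{eq:small}, the function $\mu(s)-s$ has Lipschitz constant at most $2L\bar x/\gamma\le1/4$ on $[0,\gamma/3]$ and on $[2\gamma/3,\gamma]$. So $\mu$ is strictly increasing on both intervals. On all of $Z$, we have $|\mu(s)-s|\le LG\bar x\le\gamma/8$. These two facts give the claim.

\emph{Step 2: the pools.} For $s\in Z$, let
\[
 \Gamma(s):=\int_0^s f(v|\theta)\,[y(v)-u(v)]\,dv.
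\]
Taking $w=z\pm\mathbf 1_Z$ and $w=z+\mathbf 1_{[s,\gamma]}$ in \eqref{eq:VI} gives $\Gamma(\gamma)=0$ and $\Gamma\le0$. Define the pools as the components of $\{\Gamma<0\}$.

Let $[s_1,s_2]$ lie in a pool, and let $\tilde m$ be $m$ truncated to the range $[m(s_1),m(s_2)]$. Since $m-\tilde m$ is non-decreasing, $w=z-\tilde m\mathbf 1_Z$ belongs to $\M$. Condition \eqref{eq:VI} and integration by parts give $\int\Gamma\,d\tilde m\ge0$. The measure $d\tilde m$ is carried by $[s_1,s_2]$, where $\Gamma<0$. Hence $m(s_1)=m(s_2)$, and $m$ is constant on each pool.

Now suppose $\Gamma(s)=0$. If $s<\gamma$, every right neighborhood of $s$ contains a set of positive measure on which $\Gamma'\le0$. Thus $m(s+)\le\mu(s)$. Similarly, $m(s-)\ge\mu(s)$ if $s>0$. At interior zeros of $\Gamma$, monotonicity then makes $m$ continuous and equal to $\mu$. The same inequalities give $\mu(s_1)\ge\mu(s_2)$ for every pool $(s_1,s_2)$.

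By Step~1, no pool has $0$ or $\gamma$ as an endpoint. Both points are therefore limits of interior zeros of $\Gamma$, so $m(0+)=\mu(0)$ and $m(\gamma-)=\mu(\gamma)$. Setting $m(0):=\mu(0)$ gives a continuous version and proves part~1.

\emph{Step 3: the bound.} On $[\gamma,1]$, we have $|y|=|u|\le\bar x$. Since $|y|\le|z|$, it remains to show that $M:=\max_Z|z|$ is at most $\bar x$. Suppose that $M>\bar x$, and let $s_0$ attain the maximum. The function $z$ is strictly decreasing on each pool, so $s_0$ lies in none. Hence $\Gamma(s_0)=0$ and $M\le L|u(s_0)|$. By Lemma~\ref{lem:bounds}(b), this forces $s_0\in Z_0$, since otherwise $M\le2aL\bar x\le\bar x/4$. It also gives $M\le LG\bar x\le\gamma/8$.

If $z(s_0)=M$, let $J:=[s_0,s_0+M/2]\subseteq Z$. Monotonicity of $m$ gives $z\ge M/2$ on $J$, and hence $y\ge M/(2L)$ there. Since $\Gamma(s_0+M/2)\le\Gamma(s_0)$, Lemma~\ref{lem:bounds}(d) yields
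\[
 \frac{3M^2}{16L}\le\int_Jf^\theta y\le x\int_JA^\theta
 \le a\bar x\Bigl(\frac M2+\frac{\bar x}2\Bigr)\le\frac{M^2}{8L},
\]
a contradiction. If $z(s_0)=-M$, take $J:=[s_0-M/2,s_0]$. Then $y\le-M/(2L)$ on $J$ and $\int_Jf^\theta y\ge x\int_JA^\theta$, which gives the same contradiction. This proves part~2.

\emph{Step 4: small distortions.} By \eqref{eq:Lam}, the function $\mu(s)-s$ has Lipschitz constant at most $|x|(L\sup|\partial_sI|+\Lambda G)$. Choose $x_0>0$ so that this is less than one when $|x|\le x_0$. Then $\mu$ is strictly increasing, and Step~2 rules out pools.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:opt}}\label{app:opt}
\begin{proof}
\emph{Step 1: the contract.} Define $x_t$ at every history of reports by \eqref{eq:law}. By \eqref{eq:S} and Lemma~\ref{lem:iron}, $|x_t|\le\bar x$ everywhere, so $q_t\in[0,3]$. Appendix~\ref{app:fix} shows that $(x,\theta)\mapsto z^{x,\theta}$ is continuous into $L^2$. Its continuous versions are limits of local averages, so they are jointly Borel in $(x,\theta,s)$.

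Set $z_t(h,\theta):=\zeta(x_t(h,\theta),\theta)$. Then $|z_t|\le L\bar x$ and $z_{t+1}(h,\theta,\cdot)=z^{x_t(h,\theta),\theta}$. By \eqref{eq:fix}, equation \eqref{eq:env} holds at every $\theta$. Define
\[
 U_t(h,\theta):=S(\theta)+\int_0^\theta z_t(h,s)\,ds-S(0)\mathbf 1_{\{t=1\}},
\]
\[
 p_t(h,\theta):=(1+\theta)q_t(h,\theta)+\delta\ip{f^\theta}{U_{t+1}(h,\theta,\cdot)}-U_t(h,\theta).
\]
These functions are bounded, so the $U_t$ are the truthful continuation payoffs of the contract. We have $U_1(0)=0$. Lemma~\ref{lem:FB} gives $U_1(\theta)\ge(1/6-L\bar x)\theta\ge0$, which is \eqref{eq:IR}.

\emph{Step 2: global incentive compatibility.} Fix $t$, $h$, and $r$, and let
\[
 \psi(s):=s+z_t(h,s)-\delta\ip{A^s}{z_{t+1}(h,r,\cdot)}.
\]
By \eqref{eq:ibp}, \eqref{eq:Sprime}, and \eqref{eq:env} at $r$, the left side of \eqref{eq:IC} minus the right side equals $\int_r^\theta[\psi(s)-\psi(r)]\,ds$. It therefore suffices to show that $\psi$ is non-decreasing.

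The last term of $\psi$ is constant on $Z$. On $[\gamma,1]$, it has Lipschitz constant at most $L\omega\le1/24$.

For the remaining terms, insert the bound $|y^{x,\tilde\theta}|\le\bar x$ of Lemma~\ref{lem:iron} into \eqref{eq:Lip}. It follows that, for $|x|\le\bar x$, the function $\zeta(x,\cdot)$ has Lipschitz constant at most $6L\omega\le1/4$. Suppose first that $t\ge2$. On $Z$, the function $s+z_t(h,s)$ is non-decreasing because $z_t(h,\cdot)$ is continuous and belongs to $\M$. On $[\gamma,1]$, the function $x_t(h,\cdot)$ has Lipschitz constant at most $\bar x/\gamma$. The difference quotients of $s+z_t(h,s)$ there are thus at least
\[
 1-L\bar x/\gamma-1/4\ge1/2.
\]
For $t=1$, condition \eqref{eq:S} makes the difference quotients of $x_1$ at least $-\bar x$. The same lower bound then holds on all of $[0,1]$. In both cases, $\psi$ is non-decreasing.

\emph{Step 3: optimality and uniqueness.} Take any feasible contract, with associated $\tilde U_t$, $\tilde x_t$, and $\tilde z_t$. Let $\Delta x_t:=\tilde x_t-x_t$ and $\Delta z_t:=\tilde z_t-z_t$. After every history, $\tilde z_{t+1}\in\M$. Condition \eqref{eq:VI} therefore gives
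\[
 \E[x_{t+1}\Delta z_{t+1}\mid\theta_1,\dots,\theta_t]\ge x_t\ip{A^{\theta_t}}{\Delta z_{t+1}}.
\]
Both contracts satisfy \eqref{eq:env} almost surely, so
\[
 \E[x_t\Delta x_t]\ge\E[x_t\Delta z_t]-\delta\,\E[x_{t+1}\Delta z_{t+1}].
\]
All terms are uniformly bounded. Multiplying by $\delta^{t-1}$ and summing gives
\[
 \sum_{t\ge1}\delta^{t-1}\E[x_t\Delta x_t]\ge\E[x_1\Delta z_1]=-\E[\kappa(\theta_1)\Delta z_1].
\]
Since $\tilde x_t^2/2=x_t^2/2+x_t\Delta x_t+(\Delta x_t)^2/2$, the value of \eqref{eq:loss} for the other contract exceeds ours by at least
\[
 \lambda\tilde U_1(0)+\frac12\sum_{t\ge1}\delta^{t-1}\E[(\Delta x_t)^2].
\]
This is non-negative, and it is positive unless $\Delta x_t=0$ almost surely for every $t$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:growth}}\label{app:growth}
\begin{proof}
Write $\log^-v:=\max\{-\log v,0\}$.

\emph{Step 1: two trigonometric bounds.} Let $\phi$ be uniform on $[0,2\pi]$. The probability that $\sin\phi$ lies in a given interval of length $\ell$ is at most an absolute constant times $\sqrt\ell$. Fix $c\in\R$ and $\eta\le1/2$. Two values of $\sin\phi$ satisfying $|1+c\sin^3\phi|\le\eta$ have ratio at least $((1-\eta)/(1+\eta))^{1/3}\ge1-2\eta$, so they differ by at most $2\eta$. Two values satisfying $|c+\sin^3\phi|\le\eta$ differ by at most $2\eta^{1/3}$. Thus, for an absolute constant $K_0$ and all $\eta>0$,
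\begin{equation}
 \Pr(|1+c\sin^3\phi|\le\eta)\le K_0\eta^{1/2},\qquad
 \Pr(|c+\sin^3\phi|\le\eta)\le K_0\eta^{1/6}.\label{eq:trig}
\end{equation}
In particular, $\E\log^-|1+c\sin^3\phi|$ and $\E\log^-|c+\sin^3\phi|$ are bounded by an absolute constant.

\emph{Step 2: part (a).} Off $Z_0$, we have $R\ge\frac45|g'(s)|H(s)$. The functions $g'$ and $H$ have finitely many zeros, all simple, so their product vanishes to order at most two. On $Z_0$, the first factor in \eqref{eq:R} is bounded away from zero, and the first bound in \eqref{eq:trig} applies to the second factor. Together these prove (a).

\emph{Step 3: the logarithmic growth rate.} In this step, $K_a$ denotes a constant that depends only on $a$, and not on $G$, $\gamma$, or $n$. Let $\bar R:=\min\{R,G\}$ and $c:=Gb'(\theta)/g'(\theta)$. The first factor in \eqref{eq:R} is at most one, so
\begin{equation}
 \log\bar R(\theta,s)\ge\log\frac{|g'(s)|H(s)}{f(s|\theta)}
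 +\mathbf 1_{Z_0}(s)\log\min\bigl\{|1+c\sin^3(ns)|,\,G\bigr\}.\label{eq:logR}
\end{equation}

The first term is at least $-\log^-|g'|-\log^-H-|f-1|$. Since $|\chi(v)|\ge\min\{1,|v|\}$, the average of $\log^-|g'|$ over an interval of length $\pi\gamma$ is at most
\[
 \frac2\pi\int_0^{\pi/2}\log^-\Bigl(\frac{\sin v}{\gamma}\Bigr)dv
 \le\frac2\pi\int_0^\infty\log^-\Bigl(\frac{2v}{\pi\gamma}\Bigr)dv=\gamma.
\]
Hence $\int_0^1\log^-|g'|\le2\gamma$. Next, $\int_0^\infty-\log(1-e^{-v})\,dv=\pi^2/6$ gives $\int_0^1\log^-H\le4\gamma/a$. Finally, \eqref{eq:gb}--\eqref{eq:HB} give $\int_0^1|f^\theta-1|\le5\gamma$. The first term in \eqref{eq:logR} thus has expectation at least $-K_a\gamma$ under $f^\theta$.

By Step~1, the second term also has expectation at least $-K_a\gamma$. It is larger when $\theta$ lies in $\mathcal E:=\{\theta:|b'(\theta)|\ge1/2\}$. In that case $|c|\ge G/2$, so
\[
 \log\min\bigl\{|1+c\sin^3(ns)|,G\bigr\}\ge\log G-\log2-\log^-|c^{-1}+\sin^3(ns)|.
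\]
The set $Z_0$ has probability at least $\gamma/4$. Applying Step~1 once more, we conclude that
\begin{equation}
 \int_0^1\log\bar R(\theta,s)\,f(s|\theta)\,ds\ge-K_a\gamma+\frac{\gamma\log G}{4}\,\mathbf 1_{\mathcal E}(\theta).\label{eq:drift}
\end{equation}

We have $3\sin^2v\cos v\ge1/2$ for $v\in[\pi/6,\pi/3]$. By symmetry, $\mathcal E$ covers at least a third of each quarter period of $b$ in $[1/2,1]$. Hence $\Leb\mathcal E\ge1/7$, and the next type lies in $\mathcal E$ with probability at least $1/10$ from any current type. Let
\[
 Y:=\log\bar R(\theta_t,\theta_{t+1})+\log\bar R(\theta_{t+1},\theta_{t+2}).
\]
We now fix $G\ge1/a$ with $\log G\ge40(2K_a+1)$, where $K_a$ is the constant in \eqref{eq:drift}. Then $\E[Y\mid\theta_t=\theta]\ge\gamma$ whenever $g'(\theta)\ne0$.

\emph{Step 4: part (b).} We have $Y\le2\log G$. By (a), applied at two successive dates, $\E[e^{-Y/4}\mid\theta_t=\theta]\le K$. For $0<\alpha\le1/8$, Taylor's formula gives
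\[
 e^{-\alpha Y}\le1-\alpha Y+\tfrac12\alpha^2Y^2\max\{1,e^{-Y/8}\}.
\]
Therefore $\E[e^{-\alpha Y}\mid\theta_t=\theta]\le1-\alpha\gamma+K\alpha^2$. For $\alpha$ small enough, this bound is a number $\rho<1$. Since $R\ge\bar R$, part (b) follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rare}}\label{app:rare}
\begin{proof}
We may take $\eta\le1$. Use the notation of Appendix~\ref{app:iron} at the state $(x_t,\theta_t)$, and write $W:=W_t$. Call $s$ \emph{bad} if $|g'(s)y(s)|\le\eta W$. Since $f\le5/4$, it suffices to bound the Lebesgue measure of the bad points.

Outside the pools, a bad point has $R(\theta_t,s)\le\eta$. By Lemma~\ref{lem:growth}(a), these points have measure at most $K\sqrt\eta$.

Inside a pool, $g'=1$, so a bad point has $|z(s)|\le L\eta W$. Since $z$ has slope $-1$, the bad points in one pool have measure at most $2L\eta W$. If the pool is longer than $\sqrt\eta\,W$, this is at most a fraction $2L\sqrt\eta$ of its length. Such pools contribute at most $2L\sqrt\eta$ in total.

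It remains to consider a pool $(s_1,s_2)$ of length at most $\sqrt\eta\,W$ that contains a bad point. Its left endpoint is not pooled, so
\[
 |u(s_1)|=|y(s_1)|\le|z(s_1)|\le(L+1)\sqrt\eta\,W.
\]
The function $u$ has Lipschitz constant at most $\bar x\sup|\partial_sI|$. Hence $|u|\le K\sqrt\eta\,W$ throughout the pool. On $Z$, we have $|u(s)|=WR(\theta_t,s)$. All such pools therefore lie in $\{s:R(\theta_t,s)\le K\sqrt\eta\}$. By Lemma~\ref{lem:growth}(a), this set has measure at most $K\eta^{1/4}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{app:main}
\begin{proof}
Take the process of Section~\ref{sec:example}. Lemma~\ref{lem:bounds} gives the stated properties of $f$, and Proposition~\ref{prop:opt} gives existence and uniqueness. It remains to study \eqref{eq:law}.

Since $\kappa>0$ on $[0,1)$ and $g'$ has finitely many zeros, $W_1>0$ almost surely. Condition on such a $\theta_1$. By Lemma~\ref{lem:rare} and $\alpha\le1/8$, every $W_t$ is almost surely positive and
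\begin{equation}
 \E[W_{t+1}^{-\alpha}\mid\theta_1,\dots,\theta_t]\le KW_t^{-\alpha}.\label{eq:onestep}
\end{equation}
Thus $v_t:=\E[W_t^{-\alpha}\mid\theta_1]$ is finite. Because the zeros of $g'$ are simple, we also have, for $t\ge2$,
\begin{equation}
 \E\bigl[W_t^{-\alpha}\mathbf 1_{\{|x_t|>x_0\}}\mid\theta_1\bigr]
 \le x_0^{-\alpha}\,\E\bigl[|g'(\theta_t)|^{-\alpha}\mid\theta_1\bigr]\le K.\label{eq:large}
\end{equation}

Fix $t\ge2$. By \eqref{eq:onestep} and \eqref{eq:large}, the events $\{|x_t|>x_0\}$ and $\{|x_{t+1}|>x_0\}$ contribute at most $K$ to $v_{t+2}$. Outside these events, Lemma~\ref{lem:iron} shows that there is no pooling at dates $t+1$ and $t+2$. Hence
\[
 W_{t+2}=W_t\,R(\theta_t,\theta_{t+1})\,R(\theta_{t+1},\theta_{t+2}).
\]
Lemma~\ref{lem:growth}(b) now gives $v_{t+2}\le\rho v_t+K$, and so
\[
 \limsup_{t\to\infty}v_t\le\frac{K}{1-\rho}.
\]
This bound does not depend on $\theta_1$, $\lambda$, or $F_1$. Since $|x_t|\ge W_t$, Markov's inequality gives $\Pr(|x_t|\le\eta\mid\theta_1)\le\eta^\alpha v_t$. Conditional probabilities are bounded by one, so the reverse Fatou lemma yields \eqref{eq:main}.

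If $x_t\to0$, then $|x_t|\le\eta$ for all large $t$. By Fatou's lemma, $\Pr(x_t\to0)\le K\eta^\alpha$ for every $\eta>0$, so this probability is zero. Finally, choose $\eta$ with $K\eta^\alpha=1/2$. Then $\liminf_t\E[x_t^2]\ge\eta^2/2$.
\end{proof}

\newpage
\end{document}
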